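\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Equivalence of holomorphic multiplier representations]
{Berezin symbols and the equivalence of holomorphic multiplier
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arashi's criterion for the equivalence of two
unitary representations realized in holomorphic sections of equivariant
line bundles over a bounded homogeneous domain. The proof consists in
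computing the Berezin symbol of an intertwining operator. It uses neither
normal $j$-algebras nor Siegel domains, and it applies to any pair of
transitive groups $B\subset G$ on any connected complex manifold.
\end{abstract}

\maketitle

\section{Introduction}
The holomorphic discrete series of a Hermitian Lie group and its analytic
continuation have counterparts on every bounded homogeneous domain. Such
representations are best understood for a solvable group acting simply
transitively on the domain, and one would like to transfer this knowledge
to larger groups.

Let us describe the setting. Suppose that a group $G$ acts by biholomorphic
maps on a connected complex manifold $\cM$, and that the action lifts to an
action by automorphisms of a holomorphic line bundle $L$ over $\cM$. Then
$G$ acts on the space $\Gamma^{hol}(L)$ of holomorphic sections by
\begin{equation*}
l(g)s(z)=gs(g^{-1}z)\quad(g\in G,\ s\in\Gamma^{hol}(L),\ z\in\cM).
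\end{equation*}

\begin{definition}
A Hilbert space $\cH\subset\Gamma^{hol}(L)$ is a \emph{reproducing kernel
Hilbert space} if the evaluation $\cH\ni s\mapsto s(z)\in L_z$ is continuous
for every $z\in\cM$. If in addition $\cH\neq\{0\}$ and every $l(g)$
$(g\in G)$ restricts to a unitary operator on $\cH$, then $(l,\cH)$ is
called a \emph{unitarization} for $G$.
\end{definition}

The evaluations are certainly continuous when the inclusion
$\cH\hookrightarrow\Gamma^{hol}(L)$ is continuous for the compact-open
topology, as is required in \cite{arashi}. There are two basic problems:
\begin{enumerate}
\item[(Q1)] For which $L$ does a unitarization exist?
\item[(Q2)] When do two bundles have equivalent unitarizations?
\end{enumerate}

They have been solved in the following situation.
\begin{enumerate}
\item[$(*)$] $\cM=\cD$ is a bounded homogeneous domain, $G$ is the identity
component of a real algebraic group of holomorphic automorphisms which is
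transitive on $\cD$, and $B$ is an Iwasawa subgroup (a maximal connected
real split solvable subgroup) of $G$.
\end{enumerate}
Let $K$ be the stabilizer in $G$ of a point $p\in\cD$. It is classical that,
under $(*)$, the group $K$ is compact and $B$ is simply transitive on $\cD$.
This is the generalized Iwasawa decomposition $G=BK$; see
\cite[Chapter 4, Theorem 4.7]{encyclopedia}. Ishi \cite{ishi1999,ishi2011}
answered (Q1) and (Q2) for $B$ in terms of explicit parameters. Arashi
\cite{arashi} then obtained the classification for $G$ by reducing both
problems to $B$. His main theorem is the reduction of (Q2).

\begin{theorem}[Arashi, {\cite[Theorem 1.8]{arashi}}]\label{thm:arashi}
Assume $(*)$, and let $(l,\cH)$ and $(l',\cH')$ be unitarizations for $G$
attached to $G$-equivariant holomorphic line bundles $L$ and $L'$. The
following conditions are equivalent:
\begin{enumerate}
\item[$(\mathrm{i})$] the two representations of $G$ are unitarily
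equivalent;
\item[$(\mathrm{ii})$] their restrictions to $B$ are unitarily equivalent,
and $K$ acts on $L_p$ and on $L'_p$ by the same character.
\end{enumerate}
\end{theorem}

Here and below we refer to the arXiv version of \cite{arashi}, where the
proof occupies Sections 3--5. The domain is realized there as a Siegel
domain, and the $B$-intertwining operator is written down by means of Ishi's
Fourier--Laplace transforms. To see that this operator commutes with $K$,
one shows that two normalized multipliers which agree on $K\times\{p\}$
agree on $K\times\cD$. That step depends on a study of the graded Lie
algebra of complete holomorphic vector fields, including an induction on the
rank of a normal $j$-algebra. The theorem is quoted in later work such as
\cite{arashi2023}, and we are not aware of another proof.

In this paper we derive Theorem \ref{thm:arashi} from the Riesz
representation theorem and elementary complex analysis. The only feature of
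$(*)$ that we use is the transitivity of $B$. We write $\Hom_G$ and $\Hom_B$
for the spaces of bounded intertwining operators.

\begin{theorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:main}]
\label{thm:intro}
Let $\cM$ and $G$ be arbitrary, let $B\subset G$ be any subgroup which is
transitive on $\cM$, and let $K$ be the stabilizer in $G$ of $p\in\cM$. Let
$(l,\cH)$ and $(l',\cH')$ be unitarizations for $G$. If $K$ acts on $L_p$
and $L'_p$ by the same character, then $\Hom_G(\cH,\cH')=\Hom_B(\cH,\cH')$.
Otherwise $\Hom_G(\cH,\cH')=\{0\}$. In particular, Theorem \ref{thm:arashi}
holds in this generality.
\end{theorem}

The idea is as follows. Let $v\in\cH$ and $v'\in\cH'$ represent evaluation
at $p$. A bounded operator $A:\cH\to\cH'$ is determined by its symbol
\begin{equation*}
S_A(g)=(Al(g)v,l'(g)v')\quad(g\in G),
\end{equation*}
so that $A$ intertwines $G$ exactly when $S_A$ is constant. If $A$
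intertwines $B$, then $S_A(bk)$ is $(Av,v')$ times the quotient of the two
characters at $k$. Since $G=BK$, the theorem follows. No formula for $A$ is
needed.

The tools are well known. The symbol of an operator on a single space is due
to Berezin \cite{berezin}; for its covariance and injectivity see, for
example, \cite[Sections 2 and 3]{cahen}. Restricting an invariant kernel to
the diagonal is the method behind the irreducibility theorems of
S.~Kobayashi \cite{skobayashi} and Kunze \cite{kunze}, and it also appears
in T.~Kobayashi's work on multiplicity-freeness \cite{tkobayashi}. The
closest argument is Arashi's own treatment of (Q1)
\cite[Lemma 2.12 and Theorem 2.13]{arashi}, which extends
\cite[Proposition 14]{ishi2011} and uses $G=BK$ to show that a $B$-invariant
reproducing kernel is $G$-invariant. What we add is the observation that
this reasoning applies directly to the kernel of an unspecified intertwining
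operator between sections of two different bundles, and that this settles
(Q2).

The paper is arranged as follows. Section \ref{sec:kernels} contains the
facts on reproducing kernels, and Section \ref{sec:equivalence} treats
unitary equivalence. The complete proof of Theorems \ref{thm:arashi} and
\ref{thm:intro} consists of Sections \ref{sec:general} and
\ref{sec:symbols}. The other two theorems announced in \cite{arashi}, on
(Q1) and on $K$-equivariant isomorphisms of line bundles, are not needed for
it; we prove them in Sections \ref{sec:existence} and \ref{sec:isotropy} for
completeness. Section \ref{sec:application} illustrates the criterion on the
upper half-plane.

\section{Reproducing kernels and unitarizations}\label{sec:kernels}
From now on $\cM$, $G$, $B$, $p$, and $K$ are as in Theorem \ref{thm:intro}.
For $g\in G$ there is $b\in B$ with $bp=gp$, and hence
\begin{equation*}
G=BK.
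\end{equation*}
Let $L$ be a $G$-equivariant holomorphic line bundle over $\cM$, and let
$\sigma:K\to\mathbb{C}^\times$ be the character by which $K$ acts on $L_p$.
Objects attached to a second such bundle $L'$ carry a prime. Inner products
are linear in the first variable.

\subsection{General facts on reproducing kernels}\label{sec:general}
Let $\langle\cdot,\cdot\rangle$ be the pairing between $L$ and its dual
bundle $L^*$. The group $G$ acts on $L^*$ so that the pairing is invariant.
Let $\cH\subset\Gamma^{hol}(L)$ be a reproducing kernel Hilbert space. For
$z\in\cM$ and $\xi\in L^*_z$, the Riesz theorem gives a unique
$\cK_\xi\in\cH$ with
\begin{equation}\label{eq:reproducing}
(s,\cK_\xi)=\langle s(z),\xi\rangle\quad(s\in\cH).
\end{equation}
Note that $\cK_{c\xi}=\overline{c}\,\cK_\xi$ for $c\in\mathbb{C}$. If $l(g)$
restricts to a unitary operator on $\cH$, then
\begin{equation}\label{eq:covariance}
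l(g)\cK_\xi=\cK_{g\xi},
\end{equation}
because for all $s\in\cH$ we have
\begin{equation*}
(s,l(g)\cK_\xi)=(l(g^{-1})s,\cK_\xi)=\langle g^{-1}s(gz),\xi\rangle
=\langle s(gz),g\xi\rangle.
\end{equation*}

\begin{lemma}\label{lem:diagonal}
Let $U\subset\mathbb{C}^N$ be an open ball centered at $0$, and let $F(z,w)$
be a function on $U\times U$ which is holomorphic in $z$ and antiholomorphic
in $w$. If $F(z,z)=0$ for all $z\in U$, then $F=0$.
\end{lemma}
\begin{proof}
By Hartogs' theorem, $F$ is holomorphic in $(z,\overline{w})$, so it has an
expansion $F(z,w)=\sum c_{\alpha\beta}z^\alpha\overline{w}^\beta$. Applying
$\partial^\alpha\overline{\partial}{}^\beta$ to $F(z,z)=0$ at $z=0$, we get
$\alpha!\,\beta!\,c_{\alpha\beta}=0$.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $\cH\subset\Gamma^{hol}(L)$ and $\cH'\subset\Gamma^{hol}(L')$ be
reproducing kernel Hilbert spaces, and let $A:\cH\to\cH'$ be a bounded
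operator. If $(A\cK_\xi,\cK'_{\xi'})=0$ whenever $\xi\in L^*$ and
$\xi'\in(L')^*$ lie over the same point, then $A=0$.
\end{lemma}
\begin{proof}
Choose a coordinate ball $U\subset\cM$ on which $L^*$ and $(L')^*$ have
nowhere vanishing holomorphic sections $z\mapsto\xi(z)$ and
$z\mapsto\xi'(z)$. Put
\begin{equation*}
F(z,w)=(A\cK_{\xi(w)},\cK'_{\xi'(z)})
=\overline{(A^*\cK'_{\xi'(z)},\cK_{\xi(w)})}\quad(z,w\in U).
\end{equation*}
By \eqref{eq:reproducing}, the first expression is holomorphic in $z$ and
the second is antiholomorphic in $w$. Thus $F=0$ by Lemma
\ref{lem:diagonal}. An element of $\cH$ orthogonal to all $\cK_{\xi(w)}$
$(w\in U)$ vanishes on $U$, and hence on the connected manifold $\cM$. So
these vectors span a dense subspace of $\cH$. Likewise the $\cK'_{\xi'(z)}$
span a dense subspace of $\cH'$. Therefore $A=0$.
\end{proof}

\subsection{Passing from $B$ to $G$ in the existence problem}
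\label{sec:existence}
The next theorem reduces (Q1) to $B$. Its hypothesis on $\sigma$ holds under
$(*)$, where $\sigma$ is a continuous character of a compact group. The
proof is essentially the one in \cite{arashi}.

\begin{theorem}[Arashi, {\cite[Theorem 1.7]{arashi}}]\label{thm:existence}
If $|\sigma|=1$, then every unitarization $(l,\cH)$ for $B$ is a
unitarization for $G$.
\end{theorem}
\begin{proof}
For $\xi\in L_p^*$, $b\in B$, and $k\in K$, we have
$k\xi=\sigma(k)^{-1}\xi$, so \eqref{eq:covariance} gives
$\|\cK_{bk\xi}\|=\|\cK_{k\xi}\|=\|\cK_\xi\|$. Every $G$-orbit in $L^*$ meets
$L_p^*$, and hence the function $\xi\mapsto\|\cK_\xi\|$ on $L^*$ is
$G$-invariant. Fix $g\in G$, and take $U$ and $\xi(z)$ as in the previous
proof. Then
\begin{equation*}
(\cK_{g\xi(w)},\cK_{g\xi(z)})=(\cK_{\xi(w)},\cK_{\xi(z)})
\end{equation*}
holds for $z=w$, and so for all $z,w\in U$ by Lemma \ref{lem:diagonal}. Each
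of the two families of vectors spans a dense subspace of $\cH$. Thus there
is a unitary operator $W$ on $\cH$ with $W\cK_{\xi(z)}=\cK_{g\xi(z)}$
$(z\in U)$. For $s\in\cH$ and $z\in U$,
\begin{equation*}
\langle W^*s(z),\xi(z)\rangle=(s,\cK_{g\xi(z)})
=\langle l(g^{-1})s(z),\xi(z)\rangle.
\end{equation*}
Hence $l(g^{-1})s=W^*s$ on $U$, and therefore on $\cM$.
\end{proof}

\section{Equivalence of unitarizations}\label{sec:equivalence}
\subsection{Symbols of intertwining operators}\label{sec:symbols}
Let $(l,\cH)$ and $(l',\cH')$ be unitarizations for $G$. Fix nonzero
elements $\xi_0\in L_p^*$ and $\xi_0'\in(L'_p)^*$, and put $v=\cK_{\xi_0}$
and $v'=\cK'_{\xi_0'}$. Since $g\xi_0$ spans $L_{gp}^*$, it follows from
\eqref{eq:covariance} that
\begin{equation}\label{eq:orbit}
\cK_\xi\in\mathbb{C}\,l(g)v\quad(g\in G,\ \xi\in L^*_{gp}).
\end{equation}
In particular $v\neq0$, for otherwise every $\cK_\xi$ would vanish and $\cH$
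would be zero. For $k\in K$ we have $k\xi_0=\sigma(k)^{-1}\xi_0$, so that
$l(k)v=\overline{\sigma(k)}{}^{-1}v$. As $l(k)$ is unitary, we obtain
\begin{equation}\label{eq:eigenvector}
|\sigma(k)|=1,\quad l(k)v=\sigma(k)v\quad(k\in K).
\end{equation}
The same statements hold for $v'$ and $\sigma'$. We define the \emph{symbol}
of a bounded operator $A:\cH\to\cH'$ by
\begin{equation*}
S_A(g)=(Al(g)v,l'(g)v')\quad(g\in G).
\end{equation*}

\begin{lemma}\label{lem:symbol}
The linear map $A\mapsto S_A$ is injective, and $A\in\Hom_G(\cH,\cH')$ if
and only if $S_A$ is constant.
\end{lemma}
\begin{proof}
If $S_A=0$, then \eqref{eq:orbit} and its analogue for $v'$ show that $A$
satisfies the hypothesis of Lemma \ref{lem:injective}, so $A=0$. For
$h\in G$, the symbol of $l'(h)^{-1}Al(h)$ is $g\mapsto S_A(hg)$. By
injectivity, $A$ intertwines $G$ if and only if $S_A(hg)=S_A(g)$ for all
$g,h\in G$.
\end{proof}

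\begin{theorem}\label{thm:main}
We have
\begin{equation*}
\Hom_G(\cH,\cH')=
\begin{cases}
\Hom_B(\cH,\cH')&\text{if }\sigma=\sigma',\\
\{0\}&\text{if }\sigma\neq\sigma'.
\end{cases}
\end{equation*}
\end{theorem}
\begin{proof}
Let $A\in\Hom_B(\cH,\cH')$ be nonzero. For $b\in B$ and $k\in K$, we have
$l'(b)^{-1}Al(b)=A$, and so by \eqref{eq:eigenvector}
\begin{equation}\label{eq:key}
S_A(bk)=(Al(k)v,l'(k)v')=\sigma(k)\sigma'(k)^{-1}(Av,v').
\end{equation}
Since $G=BK$ and $S_A\neq0$, the number $(Av,v')$ is not zero. Hence $S_A$
is constant if and only if $\sigma=\sigma'$. By Lemma \ref{lem:symbol}, this
says that $A\in\Hom_G(\cH,\cH')$ if and only if $\sigma=\sigma'$. As
$\Hom_G(\cH,\cH')\subset\Hom_B(\cH,\cH')$, both cases follow.
\end{proof}

\begin{corollary}\label{cor:main}
The representations $(l,\cH)$ and $(l',\cH')$ of $G$ are unitarily
equivalent if and only if their restrictions to $B$ are unitarily equivalent
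and $\sigma=\sigma'$.
\end{corollary}
\begin{proof}
A unitary operator $\cH\to\cH'$ is nonzero. By Theorem \ref{thm:main}, it
intertwines $G$ if and only if it intertwines $B$ and $\sigma=\sigma'$.
\end{proof}

This proves Theorems \ref{thm:arashi} and \ref{thm:intro}.

\begin{remark}\label{rem:multiplier}
Let $m:G\times\cM\to\mathbb{C}^\times$ be a holomorphic multiplier, that is,
a function holomorphic in the second variable with
$m(gh,z)=m(g,hz)m(h,z)$. Let $E_m$ be the bundle $\cM\times\mathbb{C}$ with
the action $g(z,\zeta)=(gz,m(g,z)\zeta)$. For $L=E_m$, the representation
$l$ is
\begin{equation*}
T_m(g)f(z)=m(g^{-1},z)^{-1}f(g^{-1}z),
\end{equation*}
and $\sigma(k)=m(k,p)$. Thus Corollary \ref{cor:main} includes the
formulation of the main theorem in terms of multipliers given in
\cite[Section 5]{arashi}.
\end{remark}

\begin{remark}
Irreducibility was not used, and it follows from the proof. By
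\eqref{eq:key}, the functional $A\mapsto(Av,v')$ is injective on
$\Hom_B(\cH,\cH')$, so this space has dimension at most one. Taking
$(l',\cH')=(l,\cH)$, we recover the known fact that a unitarization is
irreducible under $B$ (cf.\ \cite{skobayashi,kunze}).
\end{remark}

\subsection{Line bundles with the same isotropy character}
\label{sec:isotropy}
In this subsection we assume $(*)$, and the actions of the Lie group $G$ on
bundles are continuous, as usual. In \cite{arashi} the following theorem
comes out of the analysis of vector fields mentioned in the introduction. It
also follows from the standard averaging argument for cocycles of a compact
group.

\begin{theorem}[Arashi, {\cite[Theorem 1.9]{arashi}}]
If $\sigma=\sigma'$, then there is a $K$-equivariant holomorphic isomorphism
from $L$ onto $L'$.
\end{theorem}
\begin{proof}
The domain $\cD$ is contractible and Stein, so $L$ and $L'$ are
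holomorphically trivial. We may therefore assume $L=E_m$ and $L'=E_{m'}$
with continuous holomorphic multipliers $m$ and $m'$. The multiplier
$n=m'/m$ satisfies $n(k,p)=1$ for $k\in K$. Since $\cD$ is simply connected,
\begin{equation*}
c(k,z)=\int_p^z\frac{d_wn(k,w)}{n(k,w)}\quad(k\in K,\ z\in\cD)
\end{equation*}
is well defined. It is continuous, it is holomorphic in $z$, and $e^c=n$ on
$K\times\cD$. For $k,h\in K$ we have
\begin{equation*}
c(kh,z)=c(k,hz)+c(h,z),
\end{equation*}
because both sides are holomorphic logarithms of $n(kh,z)$ which vanish at
$z=p$. Let $dk$ be the Haar probability measure of $K$, and let $u$ be the
holomorphic function $u(z)=\int_Kc(k,z)\,dk$. Integrating the last identity
over $k$ gives $u(z)=u(hz)+c(h,z)$. Thus $f=e^{-u}$ satisfies
\begin{equation*}
f(hz)m(h,z)=m'(h,z)f(z)\quad(h\in K,\ z\in\cD),
\end{equation*}
and $(z,\zeta)\mapsto(z,f(z)\zeta)$ is the required isomorphism.
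\end{proof}

\section{Application to the upper half-plane}\label{sec:application}
We close with a classical example, which shows that neither condition in
Theorem \ref{thm:arashi} (ii) can be dropped. Let
$\cD=\{z\in\mathbb{C};\Im z>0\}$, $G=PSL(2,\mathbb{R})$, and $p=i$, and let
$B$ be the group of maps $z\mapsto\alpha z+\beta$
$(\alpha>0,\ \beta\in\mathbb{R})$. For an integer $n\geq1$, consider the
multiplier $m_n(g,z)=(cz+d)^{2n}$, where $(c,d)$ is the second row of $g$.
The weighted Bergman space $\cH_n$ of holomorphic functions in
$L^2(\cD,y^{2n-2}\,dx\,dy)$ gives a unitarization of $T_{m_n}$. By the
Paley--Wiener theorem, the map
\begin{equation*}
\phi\mapsto f,\quad f(z)=\int_0^\infty e^{izt}\,t^{n-1/2}\phi(t)\,dt,
\end{equation*}
is a constant multiple of a unitary operator from $L^2(0,\infty)$ onto
$\cH_n$. Under this map, the element $z\mapsto\alpha z+\beta$ of $B$ acts by
\begin{equation*}
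\phi(t)\mapsto\alpha^{1/2}e^{-i\beta t}\phi(\alpha t),
\end{equation*}
which does not depend on $n$. So all the $\cH_n$ are equivalent under $B$.
On the other hand, the rotation with second row
$(\sin\vartheta,\cos\vartheta)$ acts on the fiber of $E_{m_n}$ over $i$ by
$e^{2in\vartheta}$. By Corollary \ref{cor:main}, no two of the $\cH_n$ are
equivalent under $G$.

Now take $G=B$ instead. Then $K$ is trivial and the condition on the
characters always holds. However, the constant functions give a
one-dimensional unitarization for the multiplier $1$, and it is not
equivalent to $\cH_1$.

\end{document}
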